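\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\link}{\operatorname{link}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A local Erd\H{o}s-Ko-Rado theorem]{A local Erd\H{o}s-Ko-Rado theorem for simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

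\begin{abstract}
Holroyd and Talbot, and more generally Borg, conjectured that if every
facet of a simplicial complex has at least $2r$ vertices, then no
intersecting family of $r$-faces is larger than the largest star. We prove
this for every simplicial complex and every $r$, together with the
conjectured uniqueness, when a face is counted once for each facet
containing it. We also prove the conjecture as originally stated for the
complexes with an \emph{apex set}, a generalization of near-cones allowing
many apex vertices. This settles it for split graphs, for well-covered
chordal graphs, and for every graph whose vertices all lie within distance
two of a leaf. Both results come from a local form of the Erd\H{o}s-Ko-Rado
Theorem, obtained by decomposing the variance of a random subspace of an
exterior algebra.
\end{abstract}
\maketitle

\section{Introduction}

Call a family of sets \emph{intersecting} if no two of its members, equal
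or not, are disjoint, and call it an \emph{$r$-family} if all of its members
have $r$ elements. The starting point for the study of such families is:

\begin{thm}[Erd\H{o}s-Ko-Rado \cite{EKR}, Hilton-Milner \cite{HM}]\label{thm:EKR}
If $n\geq2r$, then an intersecting $r$-family on $n$ points has at most
$\binom{n-1}{r-1}$ members. If $n>2r$, then a family attaining the bound
consists of all $r$-sets through one point.
\end{thm}

Let $\Delta$ be a finite simplicial complex. As in \cite{W}, an
\emph{$r$-face} is a face with $r$ vertices, and $f_r$ counts $r$-faces. The
\emph{star} $\St_v$ is the family of $r$-faces containing the vertex $v$, so
that $|\St_v|=f_{r-1}(\link_\Delta v)$.

\begin{defn}
The complex $\Delta$ is \emph{$r$-EKR} if some largest intersecting family
of $r$-faces is a star. It is \emph{strictly $r$-EKR} if every such family
is a star.
\end{defn}

The central problem on these properties was posed by Holroyd and Talbot for
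the complex $I(G)$ of independent sets of a graph $G$, and by Borg in
general:

\begin{conjecture}[Holroyd-Talbot \cite{HT}, Borg \cite{Borg}]\label{con:HTB}
Let $k$ be the least cardinality of a facet of $\Delta$. Then $\Delta$ is
$r$-EKR if $k\geq2r$, and strictly $r$-EKR if $k>2r$.
\end{conjecture}

For arbitrary complexes, Borg \cite{Borg} proved the conjecture when $k$ is
at least of order $r^3$, and Kupavskii \cite{Kup} when $k\geq Cr\log r$. The
general results in the literature that reach $k=2r$ rely on a distinguished
vertex, whose star is known in advance to be the largest. Borg \cite{Borg}
treated shifted complexes, and Hurlbert and Kamat \cite{HK} treated chordal
graphs with an isolated vertex. Woodroofe \cite{W} extended both bounds to
sequentially Cohen-Macaulay near-cones by algebraic shifting; see \cite{BW}
for strictness. In the absence of such a vertex, work has concentrated on
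particular families of graphs, as in \cite{DDDH,FHK,FJT,HST}.

We replace the distinguished vertex with a probability distribution. We
show that every intersecting $r$-family $\A$ admits a probability
distribution $\lambda$ on its ground set such that
\begin{equation}\label{eq:intro}
|\{A\in\A: A\subseteq T\}|\leq\lambda(T)\binom{|T|-1}{r-1}
\qquad\text{whenever }|T|\geq2r.
\end{equation}
Without the factor $\lambda(T)$, this is Theorem \ref{thm:EKR}. With it, the
inequality says that a single random star does at least as well as $\A$, on
average, inside all of these sets $T$ simultaneously.

\begin{rem}
The non-uniform counterpart of Conjecture \ref{con:HTB} is Chv\'atal's
Conjecture \cite{Chv}. Chang, Liu, and Liu \cite{CLL} recently proved it,
along with Kleitman's strengthening, which also compares an intersecting
family with a random star; see \cite{EFF} for a short proof. We do not use
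these theorems. We do borrow the idea, which goes back to a conjecture of
Kahn (see \cite{FKKK}), of building $\lambda$ from the squared Fourier
coefficients of a function attached to $\A$.
\end{rem}

Section \ref{sec:tools} collects what we need about exterior algebra,
variance, shadows, and shifting, and introduces apex sets. In Section
\ref{sec:main} we prove \eqref{eq:intro} and draw two consequences. Theorem
\ref{thm:weighted} is Conjecture \ref{con:HTB} for all complexes, with faces
weighted by the facets containing them. Theorem \ref{thm:apex} is the
unweighted conjecture for complexes with an apex set. Section
\ref{sec:apps} applies these to graphs and designs. We do not prove the
unweighted conjecture for all complexes, and Section \ref{sec:questions}
discusses what remains.

\section{Exterior algebra and shifting}\label{sec:tools}

All ground sets are finite, and $r\geq1$. We write $A+v$ for $A\cup\{v\}$,
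$A-v$ for $A\setminus\{v\}$, and $\lambda(T)$ for $\sum_{v\in T}\lambda_v$.

\subsection{Exterior algebra}

Let $\Lambda^j$ be the $j$th exterior power of $\R^{2s}$, with the usual
orthonormal basis $\{e_S\}$ indexed by the $j$-subsets of $[2s]$. The
\emph{Hodge star} on $\Lambda^s$ is defined by
$x\wedge y=\langle *x,y\rangle\,e_{[2s]}$. It sends $e_S$ to
$\pm e_{[2s]\setminus S}$, and so is an orthogonal map.

\begin{lem}\label{lem:ext}\leavevmode
\begin{enumerate}
\item If $L\subseteq\Lambda^s$ is a subspace with $L\wedge L=0$, then $L$ is
orthogonal to $*L$.
\item A linear operator on $\Lambda^s$ commuting with the action of the
orthogonal group $O(2s)$ is a scalar.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the definition of $*$. In (2), commuting with the sign
changes of coordinates makes the operator diagonal, and commuting with the
permutations of coordinates makes its diagonal entries equal.
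\end{proof}

\subsection{Variance}

Let $(g_v)_{v\in V}$ be independent random variables, and write
$g_T=(g_v)_{v\in T}$.

\begin{lem}\label{lem:var}
Let $H$ be a bounded measurable function of $g_V$ with values in a Euclidean
space, and suppose $\E H=0$. Then there are $\lambda_v\geq0$ such that
$\lambda(V)=\E|H|^2$, and such that for all $T\subseteq V$
\[
\E\bigl|\E(H\mid g_T)\bigr|^2\leq\lambda(T).
\]
\end{lem}
\begin{proof}
The Hoeffding decomposition \cite{ES}, applied in each coordinate, writes
$H=\sum_{R\subseteq V}H^{R}$, where the $H^R$ are pairwise orthogonal in
$L^2$ and $\E(H\mid g_T)=\sum_{R\subseteq T}H^R$ for all $T$. Here
$H^\emptyset=0$, so we may take $\lambda_v=\sum_{R\ni v}\E|H^R|^2/|R|$.
\end{proof}

\subsection{Shadows}

Given a family $\B$ and a set $T$ of cardinality $t$, let $b_a(T)$ be the
number of $a$-subsets of $T$ that contain a member of $\B$. For
$1\leq a\leq t$ we compare this number with the size of a star by setting
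\[
\rho_a=b_a(T)\Big/\binom{t-1}{a-1}.
\]
Note that $\rho_t\in\{0,1\}$. We use Lov\'asz's form of the Kruskal-Katona
Theorem \cite[Problem 13.31]{Lov2}: if a $j$-family has $\binom{x}{j}$
members for a real number $x\geq j$, then at least $\binom{x}{j-1}$ sets of
size $j-1$ lie in its members. As in Daykin's proof \cite{Day} of Theorem
\ref{thm:EKR}, we apply it to complements.

\begin{lem}\label{lem:shadow}
Let $1\leq a<t$.
\begin{enumerate}
\item If $0<\rho_a<1$, then $\rho_{a+1}>\rho_a$.
\item If $\rho_a\geq1$, then $\rho_{a+1}\geq1$.
\item If $\rho_a>1$ and $a+1<t$, then $\rho_{a+1}>1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $j=t-a$ and write $b_a(T)=\binom{x}{j}$ with $x\geq j$. Then
$\rho_a=\binom{x}{j}/\binom{t-1}{j}$, and taking complements in $T$ gives
$\rho_{a+1}\geq\binom{x}{j-1}/\binom{t-1}{j-1}$. Parts (2) and (3) follow
at once. In part (1) we have $x<t-1$, and
$\binom{x}{j-1}/\binom{x}{j}=j/(x-j+1)$ is strictly decreasing in $x$.
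\end{proof}

\subsection{Apex sets}

A vertex $v$ of $\Delta$ \emph{dominates} another vertex $u$ if $\sigma-u+v$
is a face for every face $\sigma$ containing $u$. A \emph{near-cone} is a
complex in which one vertex dominates all the others.

\begin{defn}
A set $J$ of vertices of $\Delta$ is \emph{free} if no minimal non-face has
two vertices in $J$. An \emph{apex set} is a free set $J$ such that each
vertex outside $J$ is dominated by some vertex of $J$.
\end{defn}

Near-cones are the complexes with an apex set of size one. The vertices of a
larger apex set need not dominate one another, so shifting alone cannot
choose among them. What shifting can do is move all intersections into $J$.

Say that $\A$ is \emph{$K$-intersecting} if $A\cap B\cap K\neq\emptyset$ for
all $A,B\in\A$. If $v$ dominates $u$, then the \emph{$(u,v)$-shift} of a
family $\A$ of $r$-faces replaces each member $A$ containing $u$ but not $v$
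with $A-u+v$, unless this face already belongs to $\A$. We call $\A$
\emph{stable} if it is unchanged by this operation. The shift of any family
is stable and has the same size.

For $u,v\in K$, the shift of a $K$-intersecting family is $K$-intersecting.
Indeed, two members that move both acquire $v$. Suppose that $A$ moves, $B$
does not, and $A\cap B\cap K=\{u\}$. Then $v\in B$, since otherwise $B-u+v$
would be a member missing $A\cap K$.

The next lemma compares several modifications of an extremal family, in the
spirit of the generating set method of Ahlswede and Khachatrian \cite{AK}.

\begin{lem}\label{lem:elim}
Let $\Delta$ have minimal facet cardinality $k\geq2r$, let $v$ dominate $u$,
and let $u,v\in K$. Let $\A$ be a largest $K$-intersecting family of
$r$-faces. Suppose that either
\begin{enumerate}
\item $k>2r$ and $\A$ is stable, or
\item among the largest such families, $\A$ has the fewest members
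containing $u$.
\end{enumerate}
Then $\A$ is $(K-u)$-intersecting.
\end{lem}
\begin{proof}
In both cases $\A$ is stable. For $i\in\{0,1\}$, let $\A_i$ consist of the
members $A$ with $u\in A$ and $|A\cap\{v\}|=i$. An \emph{exchange} of
$A\in\A_i$ is a set $A-u+w$ with $w\notin A+v$. Let $c(A)$ be the number of
exchanges of $A$ that belong to $\A$. For $q\geq1$, let $\mathcal X_i(q)$ be
the family of $r$-faces outside $\A$ that are exchanges of at least $q$
members of $\A_i$, and let
\[
\mathcal Y_i(q)=\{A\in\A_i: c(A)\leq r-1+i-q\}.
\]
We claim that
\begin{equation}\label{eq:modify}
\bigl(\A\setminus\mathcal Y_{1-i}(q)\bigr)\cup\mathcal X_i(q)
\end{equation}
is $K$-intersecting.

Any two members of $\A_i$ meet in $K-u$. For $i=1$ they share $v$, and for
$i=0$ stability lets us replace $u$ with $v$ in one of them. Hence
$\mathcal X_i(q)$ is $K$-intersecting, and its members meet those of $\A_i$
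in $K$. They also meet in $K$ every member of $\A$ that avoids $u$. So if
$S\in\mathcal X_i(q)$ and $B\in\A$ satisfy $S\cap B\cap K=\emptyset$, then
$B\in\A_{1-i}$. Let $W$ be the set of $w\in S-v$ with $S-w+u\in\A$, so that
$|W|\geq q$. An exchange $B-u+x$ belonging to $\A$ meets $S-w+u$ in $K$ for
each $w\in W$, which forces $x\in(S-v)\setminus W$. Thus $c(B)\leq r-i-q$,
that is, $B\in\mathcal Y_{1-i}(q)$. This proves the claim.

Since $\A$ is largest, we get $|\mathcal X_i(q)|\leq|\mathcal Y_{1-i}(q)|$
for all $i$ and $q$. On the other hand, a facet containing $A\in\A_i$
contains at least $k-r-1+i$ exchanges of $A$. Writing $z_+=\max(z,0)$, we
have
\begin{align*}
\sum_{q\geq1}|\mathcal X_i(q)|&\geq\sum_{A\in\A_i}\bigl(k-r-1+i-c(A)\bigr)_+\\
&\geq\sum_{A\in\A_i}\bigl(r-1+i-c(A)\bigr)_+=\sum_{q\geq1}|\mathcal Y_i(q)|.
\end{align*}
Summing over $i$ shows that all of these inequalities are equalities. If
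$k>2r$, then equality in the second line forces every $\mathcal Y_i(q)$ to
be empty. In case (2) the same conclusion holds, because
\eqref{eq:modify} has as many members as $\A$, and no added member contains
$u$.

Finally, suppose that $A,B\in\A$ and $A\cap B\cap K=\{u\}$. They do not lie
in the same $\A_i$, so we may assume $B\in\A_1$. Every exchange $B-u+x$ in
$\A$ has $x\in A-u$. Then $c(B)\leq r-1$ and $B\in\mathcal Y_1(1)$, a
contradiction.
\end{proof}

For strictness we will need to undo a shift.

\begin{lem}\label{lem:undo}
Let $\Delta$ have minimal facet cardinality $k>2r$, and let $v$ dominate
$u$. If the $(u,v)$-shift of an intersecting family $\A$ of $r$-faces is a
star, then the members of $\A$ have a common vertex.
\end{lem}
\begin{proof}
Let the shift be $\St_x$. If $x\neq v$, then every member of $\A$ contains
$x$. Suppose $x=v$, so that every member of $\A$ contains $u$ or $v$. Let
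$\Gamma$ be the complex of sets $C$ with $u,v\notin C$ and $C+v\in\Delta$.
For each $(r-1)$-face $C$ of $\Gamma$, exactly one of $C+u$ and $C+v$
belongs to $\A$. Color $C$ with $u$ or $v$ accordingly. It suffices to show
that only one color occurs, which is clear if $r=1$.

Disjoint faces receive the same color. Every facet of $\Gamma$ has at least
$2r-1$ vertices, so the disjointness graph on its $(r-1)$-subsets is
connected, and these subsets share a color. Any two facets of $\Gamma$
contain a disjoint pair of $(r-1)$-faces, one from each, so their colors
agree.
\end{proof}

\section{Main theorems}\label{sec:main}

We prove \eqref{eq:intro} in a form that allows small members and small sets
$T$. Representing sets by wedge products of vectors in general position is
an idea of Lov\'asz \cite{Lov1}. It underlies algebraic shifting
\cite{Kalai}, and is applied to intersecting families in \cite{SW,W}. Here
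we choose the vectors at random, and measure how much the resulting subspace
depends on each of them.

\begin{thm}\label{thm:local}
Let $\B$ be an intersecting family of subsets of a nonempty set $V$, each of
cardinality at most $s$. There is a probability distribution $\lambda$ on
$V$ with the following property. If $T\subseteq V$ has cardinality
$t\geq1$, and $m=\max(2s-t,0)$, then
\begin{equation}\label{eq:local}
\sum_{a=1}^{s}\binom{m}{s-a}b_a(T)\leq
\lambda(T)\sum_{a=1}^{s}\binom{m}{s-a}\binom{t-1}{a-1}.
\end{equation}
In particular, $b_s(T)\leq\lambda(T)\binom{t-1}{s-1}$ whenever $t\geq2s$.
\end{thm}
\begin{proof}
Let $(g_v)_{v\in V}$ be independent standard Gaussian vectors in $\R^{2s}$.
For $T\subseteq V$, define a random subspace of $\Lambda^s$ by
\[
L_T=\sum_{B\in\B,\ B\subseteq T}\Bigl(\bigwedge_{v\in B}g_v\Bigr)\wedge\Lambda^{s-|B|}.
\]
It depends only on $g_T$, and it lies in $L_V$. As $\B$ is intersecting, we
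have $L_V\wedge L_V=0$, so $L_V$ is orthogonal to $*L_V$. Writing $P(L)$ for
the orthogonal projection onto $L$, put
\[
H_T=P(L_T)-P(*L_T),\qquad H=H_V.
\]
Let $N=\binom{2s}{s}$, and give the symmetric operators on $\Lambda^s$ the
inner product $\langle X,Y\rangle=\tr(XY)/N$. Since $H$ acts as $1$ on $L_T$
and as $-1$ on $*L_T$, we have
\begin{equation}\label{eq:trace}
\langle H,H_T\rangle=|H_T|^2=\frac{2\dim L_T}{N}\leq1.
\end{equation}

The joint distribution of the $g_v$ is invariant under $O(2s)$, so
$\E P(L_V)$ is a scalar by Lemma \ref{lem:ext}. Conjugating by $*$ shows
that $\E P(*L_V)$ is the same scalar. Hence $\E H=0$, and Lemma
\ref{lem:var} supplies weights $\lambda_v$ with sum at most $1$. Increase
them arbitrarily until their sum is $1$.

Put $G_T=\E(H\mid g_T)$. Because $H_T$ depends only on $g_T$, equation
\eqref{eq:trace} gives $\E\langle G_T-H_T,H_T\rangle=0$. Therefore
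\[
\lambda(T)\geq\E|G_T|^2\geq\E|H_T|^2=\frac{2}{N}\,\E\dim L_T.
\]

Suppose that $t\leq2s$. Almost surely the vectors $g_T$ are linearly
independent, and we extend them to a basis of $\R^{2s}$ with $m$ further
vectors. The wedge products of $s$ basis vectors form a basis of
$\Lambda^s$, and $L_T$ is spanned by those whose factors from $T$ include a
member of $\B$. So $\dim L_T$ is the left side of \eqref{eq:local}. The sum
on the right side is $\binom{2s-1}{s-1}=N/2$ by Vandermonde's identity, and
\eqref{eq:local} follows.

If $t>2s$, we sum the inequality just proved over the $2s$-subsets of $T$ to
get
\[
b_s(T)\binom{t-s}{s}\leq\lambda(T)\binom{t-1}{2s-1}\binom{2s-1}{s-1}
=\lambda(T)\binom{t-1}{s-1}\binom{t-s}{s}.\qedhere
\]
\end{proof}

The inequality survives when weight is moved toward smaller sets. Moreover,
applying it with $s=r+1$ to sets of size at most $r$ controls the case of
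equality.

\begin{lem}\label{lem:levels}
Let $\B$ be an intersecting family of sets of cardinality at most $r$, let
$s\in\{r,r+1\}$, and let $\lambda$ be as in Theorem \ref{thm:local}. Let
$|T|=t\geq1$, and let $\omega_0,\dots,\omega_r\geq0$ satisfy
\begin{equation}\label{eq:omega}
(r-a+1)\,\omega_{a-1}\geq(s-t+a)\,\omega_a\qquad(1\leq a\leq r).
\end{equation}
Then
\[
\sum_{a=1}^r\omega_ab_a(T)\leq\lambda(T)\sum_{a=1}^r\omega_a\binom{t-1}{a-1}.
\]
If $s=r+1$ and the two sides are equal and positive, then the members of
$\B$ have a common element.
\end{lem}
\begin{proof}
Put $\omega_{r+1}=0$ and $M=\min(s,t)$. A \emph{level} will mean an integer
$a$ with $1\leq a\leq M$, and all sums below are over levels. Set
\[
p_a=\binom{m}{s-a},\qquad
\delta_a=\bigl(\rho_a-\lambda(T)\bigr)\binom{t-1}{a-1}.
\]
We know that $\sum p_a\delta_a\leq0$, and must show that
$\sum\omega_a\delta_a\leq0$.

A level $a$ has $p_a>0$ exactly when $a\geq\min(s,t-s)$. If $a-1$ and $a$
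are both such levels, then $p_{a-1}/p_a=(s-t+a)/(s-a+1)$. So
\eqref{eq:omega} gives
\begin{equation}\label{eq:ratio}
\omega_{a-1}/p_{a-1}\geq\omega_a/p_a,
\end{equation}
and the inequality is strict if $s=r+1$ and $\omega_{a-1}>0$.

If no $\delta_a$ is positive, there is nothing to prove. Otherwise let $c$
be the least level with $\delta_c>0$. Since $\lambda(T)\leq1$, Lemma
\ref{lem:shadow} shows that every level $a\geq c$ has $\delta_a\geq0$, with
strict inequality if $a<t$. It follows that $p_c>0$: if not, all terms of
$\sum p_a\delta_a$ would be nonnegative, and the term with $a=\min(s,t-s)$
would be positive. Put $\kappa=\omega_c/p_c$. By \eqref{eq:ratio} we have
$(\omega_a-\kappa p_a)\delta_a\leq0$ at every level, whence
\[
\sum\omega_a\delta_a\leq\kappa\sum p_a\delta_a\leq0.
\]

Now let $s=r+1$, and suppose that the two sides in the statement are equal
and positive. Then $\lambda(T)>0$, and there is a least level $e$ with
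$\omega_e>0$. We have $e\leq r$, and by \eqref{eq:omega} either $e=1$ or
$e\leq t-s$. In particular, no level below $e$ has $p_a>0$.

We first check that $\delta_e\geq0$. This is clear if no $\delta_a$ is
positive. Otherwise $\delta_e<0$ would give $e<c$. Then
$\omega_e>\kappa p_e$, either because $p_e=0$ or by the strict form of
\eqref{eq:ratio}, and so $\sum\omega_a\delta_a<0$. Thus
$\rho_e\geq\lambda(T)>0$.

If $\rho_e<1$, then $e<t$ and hence $e<M$. Lemma \ref{lem:shadow} then gives
$\delta_a>0$ at all levels above $e$. As $p_M>0$, this contradicts
$\sum p_a\delta_a\leq0$. So $\rho_e\geq1$.

If $e=1$, then $\B$ contains a singleton, and we are done. Otherwise
$t\geq e+r+1>2e$. By Theorem \ref{thm:EKR}, the $e$-subsets of $T$
containing a member of $\B$ are exactly those through some element $v$. A
set of cardinality at most $r$ that avoids $v$ is disjoint from one of them,
and so cannot belong to $\B$.
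\end{proof}

Our first consequence puts no structural hypothesis on the complex.

\begin{thm}\label{thm:weighted}
Let $\Delta$ be a simplicial complex with minimal facet cardinality
$k\geq2r$. Give its facets $F$ weights $c_F\geq0$, not all zero, and for a
family $\A$ of $r$-faces put
\[
w(\A)=\sum_{A\in\A}\ \sum_{F\supseteq A}c_F.
\]
If $\A$ is intersecting, then $w(\A)\leq\max_vw(\St_v)$. If $k>2r$ and
equality holds, then $\A$ is contained in a star.
\end{thm}
\begin{proof}
Take $s=r$ if $k=2r$, and $s=r+1$ otherwise. Let $\lambda$ be given by
Theorem \ref{thm:local} for $\B=\A$. Each facet $F$ has $|F|\geq r+s$, so
Lemma \ref{lem:levels} applies with $T=F$, with $\omega_r=c_F$, and with all
other $\omega_a=0$. Hence
\[
w(\A)=\sum_Fc_Fb_r(F)\leq\sum_Fc_F\lambda(F)\binom{|F|-1}{r-1}
=\sum_v\lambda_vw(\St_v).
\]
If $w(\A)=\max_vw(\St_v)$, then the lemma holds with equality for every
facet, and with both sides positive for some facet. Its last assertion
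completes the proof.
\end{proof}

We turn to unweighted counting. A free set divides the faces into classes,
each of which satisfies the hypothesis of Lemma \ref{lem:levels}.

\begin{prop}\label{pro:kernel}
Let $\Delta$ have minimal facet cardinality $k\geq2r$, and let $J$ be a
nonempty free set. Then every $J$-intersecting family $\A$ of $r$-faces has
$|\A|\leq\max_{v\in J}|\St_v|$. If $k>2r$ and equality holds, then $\A$ is a
star.
\end{prop}
\begin{proof}
Choose $s$ as in the previous proof, and apply Theorem \ref{thm:local} on
the ground set $J$ to $\B=\{A\cap J:A\in\A\}$.

For a face $R$ disjoint from $J$, let $J_R=\{v\in J:R+v\in\Delta\}$. Since
$J$ is free, $R\cup J_R$ contains no minimal non-face. Thus the faces
$\sigma$ with $\sigma\setminus J=R$ are precisely the sets $R\cup X$ with
$X\subseteq J_R$. For nonempty $T\subseteq J$, let $\omega_a(T)$ be the
number of such $R$ with $|R|=r-a$ and $J_R=T$.

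These numbers satisfy \eqref{eq:omega}. To see this, let $R$ be counted by
$\omega_a(T)$, and take a facet $F\supseteq R\cup T$. Then $F\cap J=T$, and
$F\setminus(R\cup T)$ has at least $k-(r-a)-t\geq s-t+a$ vertices. Each such
vertex $x$ has $J_{R+x}=T$, so $R+x$ is counted by $\omega_{a-1}(T)$. A
given set $R+x$ arises in at most $r-a+1$ ways.

Lemma \ref{lem:levels} now gives
\[
|\A|\leq\sum_T\sum_{a=1}^r\omega_a(T)b_a(T)
\leq\sum_T\lambda(T)\sum_{a=1}^r\omega_a(T)\binom{|T|-1}{a-1}
=\sum_{v\in J}\lambda_v|\St_v|.
\]
If $k>2r$ and $|\A|=\max_{v\in J}|\St_v|$, then for some $T$ the two sides
in the lemma are equal and positive. So $\A\subseteq\St_v$ for some
$v\in J$, and comparing sizes gives $\A=\St_v$.
\end{proof}

\begin{thm}\label{thm:apex}
Let $\Delta$ be a simplicial complex with an apex set and with minimal facet
cardinality $k$. Then $\Delta$ is $r$-EKR for $r\leq\frac k2$, and strictly
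$r$-EKR for $r<\frac k2$.
\end{thm}
\begin{proof}
Let $J$ be an apex set. List the other vertices as $u_1,\dots,u_n$, and let
$v_i\in J$ dominate $u_i$. Put $K_i=J\cup\{u_{i+1},\dots,u_n\}$. By Lemma
\ref{lem:elim}(2), the largest size of a $K_i$-intersecting family of
$r$-faces does not depend on $i$. As $K_0$ is the whole vertex set and
$K_n=J$, Proposition \ref{pro:kernel} shows that $\Delta$ is $r$-EKR.

Now let $k>2r$, and let $\A^0$ be any largest intersecting family of
$r$-faces. Let $\A^i$ be the $(u_i,v_i)$-shift of $\A^{i-1}$. By induction
and Lemma \ref{lem:elim}(1), each $\A^i$ is $K_i$-intersecting. So $\A^n$ is
a star by Proposition \ref{pro:kernel}. If $\A^i$ is a star, then
$\A^{i-1}$ lies in a star by Lemma \ref{lem:undo}, and equals that star by
maximality. Hence $\A^0$ is a star.
\end{proof}

\begin{rem}
Theorem \ref{thm:apex} contains the main theorem of \cite{W}, whose depth
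hypothesis implies $k\geq2r$. For an apex set of size one, Lemmas
\ref{lem:elim} and \ref{lem:undo} suffice. Theorem \ref{thm:local} is what
allows arbitrarily many competing apex vertices.
\end{rem}

\section{Applications}\label{sec:apps}

The minimal non-faces of $I(G)$ are the edges of $G$, so its free sets are
the independent sets. Proposition \ref{pro:kernel} therefore restricts the
possible counterexamples in every graph:

\begin{cor}
Let every maximal independent set of $G$ have at least $2r$ vertices. If the
members of a family of independent $r$-sets meet pairwise inside one fixed
independent set, then the family is no larger than the largest star.
\end{cor}

Write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. If
$N(v)\subseteq N[u]$, then $v$ dominates $u$ in $I(G)$. So Theorem
\ref{thm:apex} gives:

\begin{thm}\label{thm:graphs}
Suppose that $G$ has an independent set $J$ such that each vertex $u\notin J$
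satisfies $N(v)\subseteq N[u]$ for some $v\in J$. Then $I(G)$ satisfies
Conjecture \ref{con:HTB}.
\end{thm}

A vertex is \emph{simplicial} if its neighbors form a clique. The graphs
covered by Theorem \ref{thm:graphs} include:
\begin{enumerate}
\item Graphs in which every vertex is simplicial or has a simplicial
neighbor. Adjacent simplicial vertices have the same closed neighborhood, so
we may take $J$ maximal among the independent sets of simplicial vertices.
\item Split graphs and well-covered chordal graphs, which are special cases
of (1). For the latter, see \cite{HHZ}.
\item Graphs obtained from an arbitrary graph by attaching one or more
pendant edges or cliques at every vertex, again by (1).
\item Graphs in which every vertex is within distance two of a leaf. Take
for $J$ the set of leaves, keeping only one from each component that is a
single edge.
\item Disjoint unions of graphs covered by the theorem.
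\end{enumerate}
No isolated vertex is required. In the range of Conjecture \ref{con:HTB},
item (4) includes the depth-two claws studied in \cite{FJT}, the unions of
paths of length two in \cite{FHK}, and the pendant graphs in \cite{DDDH}.

\medskip

Theorem \ref{thm:weighted} gives unweighted results of a different kind, in
which no vertex need dominate another.

\begin{cor}\label{cor:regular}
Let $\Delta$ have minimal facet cardinality $k\geq2r$. Suppose that its
facets can be given nonnegative weights so that the facets containing any
given $r$-face have total weight $1$. Then $\Delta$ is $r$-EKR, and it is
strictly $r$-EKR if $k>2r$.
\end{cor}

\begin{example}
Corollary \ref{cor:regular} applies whenever all $r$-faces lie in the same
number of facets. This happens if the facets are the blocks of an
$r$-design, or if the automorphism group is transitive on $r$-faces. It also
happens, with no symmetry at all, if any two facets share fewer than $r$
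vertices.
\end{example}

\section{Further questions}\label{sec:questions}

Counting each $r$-face of an arbitrary complex exactly once calls for
inclusion-exclusion over the facets. This introduces negative weights, which
Theorem \ref{thm:weighted} does not allow. The bound in Conjecture
\ref{con:HTB} would follow from a positive answer to:

\begin{question}
Does every intersecting $r$-family $\A$ admit a probability distribution
$\lambda$ such that
\[
|\A\cap\Delta|\leq\sum_{v\in V(\Delta)}\lambda_v\,f_{r-1}(\link_\Delta v)
\]
for every complex $\Delta$ with minimal facet cardinality at least $2r$?
Does the distribution built in Theorem \ref{thm:local} have this property?
\end{question}

Two examples show how this question relates to the non-uniform theory.

\begin{example}
Conjecture \ref{con:HTB} implies Chv\'atal's Conjecture. Given a complex
$\Gamma$, join it with a disjoint union of $n$ simplices, each on $2r$
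vertices. For large $r$, a face $\sigma$ of $\Gamma$ is the trace of exactly
$n\binom{2r}{r-|\sigma|}$ faces of cardinality $r$ in the join. These
multiplicities are asymptotically equal as $r\to\infty$, and the stars of
the new vertices become negligible as $n\to\infty$. So an intersecting
family in $\Gamma$ larger than every star would yield a counterexample to
Conjecture \ref{con:HTB}.
\end{example}

\begin{example}
Unlike in Kleitman's Conjecture, one distribution cannot serve for all
cardinalities. Let $T_1$ and $T_2$ be $4$-sets with $T_1\cap T_2=\{v\}$, and
put $W=(T_1\cup T_2)-v$. The $6$-set $W$ and the pairs $\{v,x\}$ with
$x\in W$ form an intersecting family. Applying \eqref{eq:intro} to the pairs
forces $\lambda(T_1)=\lambda(T_2)=1$, so that $\lambda_v=1$. Applying it to
$W$, inside a $12$-set avoiding $v$, forces $\lambda_v<1$. Any answer to the
question must therefore use the value of $r$, as Theorem \ref{thm:local}
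does through the dimension of the random vectors.
\end{example}

\end{document}
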